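\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Sp}{\mathrm{Spin}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[The rank of torus actions on spin manifolds]{The rank of torus actions on spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, connected spin manifold of dimension $4m\geq 8$ with an effective action of a torus of rank $k$. We determine, for every $k$ and $m$, all of the linear relations that such an action forces on the Pontryagin numbers of $M$. For $1\leq k\leq 2m-2$ the only relation is the vanishing of the $\Ah$-genus. For $k=2m-1$ the elliptic genus must be a multiple of an Eisenstein series, for $k=2m$ it must vanish, and there are no further conditions. The obstruction in rank $2m-1$ is found by averaging, over the choice of Killing field, the local multiplicities that the Atiyah-Bott formula attaches to the fixed points. It implies that twice the signature is divisible by the $m$th tangent number, and that a nonzero signature requires at least $(2m-1)!/2$ fixed points.
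\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide which spin bordism classes have a multiple that contains a connected manifold with an effective action of a torus of given rank $k$. Atiyah and Hirzebruch \cite{AH} answered this question for the circle in 1970. Their examples also settle $k=2$ and $k=3$; to our knowledge the question has been open for $k\geq 4$. We answer it for all $k$.

We first introduce the characteristic numbers that appear in the answer. Section \ref{content} describes the results and the method of proof. Manifolds and actions are smooth, and manifolds are closed unless a boundary is mentioned.

\subsection{Types of obstructions}

The groups $\Omega_n^{\Sp}$ are finitely generated, and the ring $\Omega=\Omega_*^{\Sp}\otimes\Q$ coincides with $\Omega_*^{SO}\otimes \Q$. Its elements are detected by Pontryagin numbers. It is the polynomial ring on any sequence of oriented manifolds of dimensions $4,8,12,\dots$ with nonzero Milnor numbers, for instance $\CP^2,\CP^4,\dots$ (see \cite{HBJ}).

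For $|q|<1$, let
\begin{equation}
F(u)=\frac{1}{2\sinh (u/2)}\prod_{r\geq 1}\left[\frac{(1-q^re^u)(1-q^re^{-u})}{(1-q^r)^2}\right]^{(-1)^{r-1}}. \label{Fdef}
\end{equation}
The \emph{elliptic genus} $\varphi:\Omega\rightarrow \Q[[q]]$ is the genus with characteristic series $uF(u)$. If $\dim M=4m$ and $\widetilde{T}=T_{\C}M-\C^{4m}$, then
\begin{equation*}
\varphi(M)=\sum_{j\geq 0}\Ah(M,R_j)\,q^j,\qquad
\sum_{j\geq0} R_jq^j=\bigotimes_{r\text{ odd}}\Lambda_{-q^r}\widetilde{T}\otimes\bigotimes_{r\text{ even}}S_{q^r}\widetilde{T},
\end{equation*}
where $r$ runs over positive integers. In particular,
\begin{equation}
\varphi(M)=\Ah(M)-\left(\Ah(M,T_{\C}M)-4m\Ah(M)\right)q+\cdots . \label{firstTerms}
\end{equation}
When $M$ is spin, $\Ah(M,R_j)$ is the index of the Dirac operator twisted by $R_j$. With $q=e^{2\pi i\tau}$, the series $\varphi(M)$ is a modular form of weight $2m$ for $\Gamma_0(2)$ (see \cite{Z}, \cite{HBJ}). The two forms
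\begin{equation*}
\delta=\varphi(\CP^2)=-\tfrac18-3q-\cdots,\qquad \varepsilon=\varphi(\HP^2)=q+8q^2+\cdots
\end{equation*}
are algebraically independent. For even $a\geq 4$, we will also need the Eisenstein series of weight $a$ that vanishes at $q=0$:
\begin{equation*}
G_a=\sum_{\substack{r\geq 1\\ r\text{ odd}}}\ \sum_{d\geq 1}d^{a-1}q^{rd}=q+2^{a-1}q^2+\cdots .
\end{equation*}

\subsection{Content of the paper\label{content}}

The main result is the Rank Theorem, Theorem \ref{RankTheorem}. For $x\in\Omega_{4m}^{\Sp}$ with $m\geq 2$, it gives the following necessary and sufficient conditions for a multiple of $x$ to contain a connected manifold with an effective $T^k$-action.
\begin{equation*}
\begin{array}{l|l}
\text{rank} & \text{condition}\\ \hline
1\leq k\leq 2m-2 & \Ah(x)=0\\
k=2m-1 & \varphi(x)\in \Q\, G_{2m}\\
k=2m & \varphi(x)=0\\
2m<k\leq 4m & x\text{ has finite order}
\end{array}
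\end{equation*}
The substance lies in the first two rows. No new obstruction appears until the rank reaches $2m-1$, and at that rank $\lfloor m/2\rfloor-1$ new relations appear at once.

Our local formula has the same form as that of Prokhorenkov and Richardson \cite{PR}. They deform a Dirac operator to $D+sc(iV)$, where $V$ is a Killing field generated by the torus, and express each multiplicity in the equivariant index as a sum of lattice point counts at the zeros of $V$. The individual counts depend on $V$, but their sum does not. In Section \ref{localization} we write such a formula for the elliptic genus, and we use the periodicity of $F$ to let the Killing field range over a compact torus. In Section \ref{averaging} we integrate over that torus. In rank $2m-1$ the average of every local term is a multiple of the same series $G_{2m}$; this is Theorem \ref{EisensteinTheorem}.

In Section \ref{constructions} we build the manifolds needed for the converse. The essential one is a spin manifold $M_m$ of dimension $4m$ with a $T^{2m-1}$-action and $\varphi(M_m)=2G_{2m}$. It is obtained by closing up a degeneration of complex tori. Products of two such manifolds have rank two less than half their dimension, and they realize all of the remaining modular forms. Section \ref{applications} contains the proof of the Rank Theorem and its consequences for the signature, and Section \ref{examples} contains examples. A lemma on modular forms is proved in the Appendix.

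\subsection{Historical Comments}

Atiyah and Hirzebruch \cite{AH} proved that a nontrivial circle action on a connected spin manifold forces $\Ah=0$. They showed that this is the only rational obstruction by using the spaces $\HP^j$, $j\geq 2$. These carry actions of rank $j+1$, so their argument stops at rank three. The work of Landweber and Stong \cite{LS} and Ochanine \cite{O} on further obstructions led to the elliptic genus. Its rigidity was predicted by Witten \cite{W} and proved by Taubes \cite{T} and by Bott and Taubes \cite{BT}. The third row of the table is an easy consequence of rigidity and of Ochanine's description of $\ker\varphi$, and the fourth row is classical.

Under additional hypotheses, symmetry is known to kill further coefficients of $\varphi$. Hirzebruch and Slodowy \cite{HS} obtained such results from involutions whose fixed sets have large codimension. Dessai (\cite{D1}; see also \cite{D2}) obtained them from torus actions on positively curved manifolds. For instance, he showed that $\Ah(M,T_{\C}M)=0$ if $\dim M>8$ and a torus of rank two acts effectively by isometries. The manifolds $M_m$ have $\Ah(M_m,T_{\C}M_m)=-2$, so without the curvature hypothesis even rank $2m-1$ does not suffice. Wiemeler \cite{Wie} proved a vanishing theorem for the Witten genus of string manifolds when the rank exceeds the second Betti number.

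Three further ingredients come from elsewhere. The degeneration used in Section \ref{constructions} is Mumford's \cite{Mum}. The spanning property of products of Eisenstein series is a theorem of Tasaka \cite{Tas}, which builds on work of Imamo\u{g}lu and Kohnen \cite{IK}. The integral in Section \ref{averaging} is of the type known in string theory as a one-loop modular graph function \cite{DGGV}.

\section{Localization of the elliptic genus\label{localization}}

Let $T=\mathfrak{t}/\Lambda$ be a torus of rank $k\geq1$ acting effectively on a connected spin manifold $M$ of dimension $4m$. At a fixed point $p$, split $T_pM$ into $2m$ invariant planes, oriented so that their sum has the orientation of $M$. The element $\theta\in\mathfrak{t}$ rotates the $i$th plane by $2\pi w_i(\theta)$, where $w_i=w_i(p)\in\operatorname{Hom}(\Lambda,\Z)$. We allow $w_i=0$. Since $M$ is connected, $T$ acts faithfully on $T_pM$, and so the weights $w_i$ span $\mathfrak{t}^*$.

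\begin{definition}
The \emph{type} of the action is the homomorphism $\Lambda\rightarrow\Z/2$ that vanishes on $\lambda$ exactly when the circle action generated by $\lambda$ lifts to the spin structure. The action is \emph{even} if its type is zero.
\end{definition}

If there is a fixed point, the type is $\sum w_i$ modulo $2$. In every case the action of $\mathfrak{t}/2\Lambda$ lifts. We use the following result without proof.

\begin{theorem}
(Rigidity Theorem \cite{T}, \cite{BT})\label{rigidity} Let a circle act on a connected spin manifold of dimension $4m$, and let its double cover act on the spinors. For every $j$, the equivariant index of the Dirac operator twisted by $R_j$ is a multiple of the trivial representation.
\end{theorem}

The same statement holds for $\mathfrak{t}/2\Lambda$, because the union of its circle subgroups is dense. The next lemma is a standard consequence.

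\begin{lemma}
\label{oddLemma}If at some fixed point one of the weights is not in the span of the other $2m-1$, then the action is not even, and $\varphi(M)=0$.
\end{lemma}

\begin{proof}
Choose a primitive $\lambda\in\Lambda$ on which exactly one weight is nonzero. The circle generated by $\lambda$ acts faithfully on $T_pM$, so that weight takes the value $\pm1$. Hence this circle does not lift. The nontrivial deck transformation of its double cover therefore acts by $-1$ on the spinors, and it acts trivially on $R_j$. It thus acts by $-1$ on the index. By Theorem \ref{rigidity} the index is zero.
\end{proof}

Fix a real number $q\in(0,1)$, and write $q^2=e^{-L}$. Let $\{x\}$ denote the fractional part of $x$. For $a\in\Z+\frac12$ and $x\in\R\setminus\Z$, define
\begin{equation*}
g_a(x)=-\frac{e^{-aL\{x\}}}{1-e^{-aL}}.
\end{equation*}
This function is periodic and bounded. It is negative for $a>0$ and positive for $a<0$, and for fixed $x$ it decays exponentially in $|a|$.

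\begin{lemma}
\label{FourierLemma}For $x\in\R\setminus\Z$, $y\in\R$ and $l\in\Z$,
\begin{equation*}
F(-Lx+2\pi iy)=\sum_{a\in\Z+\frac12}g_a(x)e^{2\pi iay},\qquad
\int_0^1g_a(x)e^{-2\pi ilx}\,dx=-\frac{1}{aL+2\pi il}.
\end{equation*}
\end{lemma}

\begin{proof}
The product (\ref{Fdef}) shows that $F(u+2\pi i)=-F(u)$ and $F(u+L)=F(u)$. The poles of $F$ are simple and lie on $L\Z+2\pi i\Z$, and the residue at $0$ is $1$. In the strip $-L<\operatorname{Re}u<0$ we may therefore write $F(u)=\sum_a\gamma_ae^{au}$. Integrate $F(u)e^{-au}$ around the rectangle with vertices $\pm\frac L2\pm\pi i$. The horizontal sides cancel, and we obtain $(e^{-aL}-1)\gamma_a=1$. This proves the first formula for $0<x<1$, and periodicity gives it in general. The second formula is a direct integration.
\end{proof}

Suppose now that the fixed points are isolated. Call $\xi\in\mathfrak{t}$ \emph{generic} if $w_i(p)(\xi)\notin\Z$ for all $i$ and $p$.

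\begin{definition}
For generic $\xi$, the \emph{local multiplicity} at $p$ is
\begin{equation*}
\mu_p(\xi)=\sum_{\mathbf{a}}\ \prod_{i=1}^{2m}g_{a_i}\left(w_i(\xi)\right),
\end{equation*}
where the sum is over all $\mathbf{a}\in(\Z+\frac12)^{2m}$ with $\sum a_iw_i=0$.
\end{definition}

The series converges absolutely, and $\mu_p$ depends only on the image of $\xi$ in $T$.

\begin{proposition}
\label{localProp}For every generic $\xi$, we have $\varphi(M)=\sum_p\mu_p(\xi)$.
\end{proposition}

\begin{proof}
Consider the meromorphic function
\begin{equation*}
\Phi(u)=\sum_p\prod_{i=1}^{2m}F\left(w_i(p)(u)\right),\qquad u\in\mathfrak{t}\otimes\C .
\end{equation*}
For generic $\theta\in\mathfrak{t}$, the number $\Phi(2\pi i\theta)$ depends holomorphically on $q$ in the unit disk. By the Atiyah-Bott fixed point formula \cite{AB}, its $j$th Taylor coefficient is the character at $\theta$ of the index of the Dirac operator twisted by $R_j$. Theorem \ref{rigidity} then gives $\Phi(2\pi i\theta)=\varphi(M)$. Thus, for our fixed $q$, the function $\Phi$ is constant on $\mathfrak{t}\otimes\C$.

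Put $u=-L\xi+2\pi i\theta$, and expand each factor by Lemma \ref{FourierLemma}. The resulting series converges absolutely and uniformly in $\theta$. Averaging over $\theta\in\mathfrak{t}/2\Lambda$ keeps exactly the terms with $\sum a_iw_i=0$.
\end{proof}

\begin{remark}
For $\xi$ near $0$, Proposition \ref{localProp} is the formula of \cite[Theorem 4.2]{PR} for the trivial representation, applied to each twist $R_j$, with $V$ the Killing field generated by $\pm\xi$. The coefficient of $q^j$ in $\mu_p(\xi)$ counts, with signs, the invariant ground states of the model operator at $p$. For our purpose it is important that the formula persists for large $\xi$.
\end{remark}

\section{Analysis of the local multiplicities\label{averaging}}

In this section $m\geq 2$ and $k=2m-1$. At a fixed point $p$, the $2m$ weights span a space of dimension $2m-1$. Their integer relations are therefore the multiples of one primitive relation
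\begin{equation*}
c_1w_1+\dots+c_{2m}w_{2m}=0,\qquad c_i=c_i(p)\in\Z .
\end{equation*}
If some $c_i$ is zero, then $w_i$ is not in the span of the other weights, and $\varphi(M)=0$ by Lemma \ref{oddLemma}. We say that the action is \emph{in general position} if $c_i(p)\neq0$ for all $i$ and $p$. In that case no weight is zero, so the fixed points are isolated. We then set
\begin{equation*}
e_p=\begin{cases}
(c_1c_2\cdots c_{2m})^{-1} & \text{if every }c_i\text{ is odd,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
This number is unchanged if we negate the relation or reverse the orientations of an even number of the planes.

Assume that the action is in general position. We compute the average of $\mu_p$ with respect to the normalized Haar measure on $T$. If $\mathbf{a}\in(\Z+\frac12)^{2m}$ is a relation, then $2\mathbf{a}$ is an integer relation with odd entries. Hence $\mu_p=0$ unless every $c_i$ is odd, and in that case
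\begin{equation}
\mu_p(\xi)=\sum_{b\in\Z+\frac12}\ \prod_{i=1}^{2m}g_{bc_i}\left(w_i(\xi)\right). \label{muSum}
\end{equation}
Since the number of factors is even, every term of (\ref{muSum}) has the sign of $c_1\cdots c_{2m}$. By Tonelli's theorem we may integrate term by term.

Fix $b$, and replace each $g_{bc_i}$ by its $n$th Fej\'{e}r mean. The integral over $T$ of the product is then a finite sum over those $(l_1,\dots,l_{2m})\in\Z^{2m}$ with $\sum l_iw_i=0$. These vectors are $(lc_1,\dots,lc_{2m})$ with $l\in\Z$. Now let $n\rightarrow\infty$. The Fej\'{e}r means are uniformly bounded and converge away from $\Z$, and the terms of the sum are $O(|l|^{-2m})$ uniformly in $n$. Dominated convergence and Lemma \ref{FourierLemma} give
\begin{equation}
\int_T\prod_{i=1}^{2m}g_{bc_i}\left(w_i(\xi)\right)d\xi
=\sum_{l\in\Z}\prod_{i=1}^{2m}\frac{-1}{c_i(bL+2\pi il)}
=e_p\sum_{l\in\Z}\frac{1}{(bL+2\pi il)^{2m}}. \label{oneLoop}
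\end{equation}

For $y>0$, the Lipschitz summation formula reads
\begin{equation*}
\sum_{l\in\Z}\frac{1}{(y+2\pi il)^{2m}}=\frac{1}{(2m-1)!}\sum_{d\geq1}d^{2m-1}e^{-dy}.
\end{equation*}
The right side of (\ref{oneLoop}) is even in $b$. Also $e^{-bL}=q^{2b}$, where $2b$ is odd. Therefore
\begin{equation}
\sum_{b\in\Z+\frac12}\ \sum_{l\in\Z}\frac{1}{(bL+2\pi il)^{2m}}=\frac{2}{(2m-1)!}\,G_{2m}. \label{latticeSum}
\end{equation}
We conclude that the average of $\mu_p$ is $2e_pG_{2m}/(2m-1)!$. Almost every $\xi$ is generic, so we may integrate Proposition \ref{localProp} over $T$. The resulting identity holds for all $q\in(0,1)$, and hence as an identity of power series. This establishes the following theorem.

\begin{theorem}
\label{EisensteinTheorem}Let a torus of rank $2m-1$ act effectively on a connected spin manifold $M$ of dimension $4m\geq8$. If the action is in general position, then
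\begin{equation*}
\varphi(M)=\frac{2}{(2m-1)!}\Big(\sum_pe_p\Big)\,G_{2m}.
\end{equation*}
Otherwise $\varphi(M)=0$. In both cases, $\varphi(M)\in\Q\,G_{2m}$.
\end{theorem}

\section{Construction of actions of large rank\label{constructions}}

\subsection{Toric manifolds and the kernel of the elliptic genus}

The next result is a variant of Ochanine's theorem \cite{O} that $\ker\varphi$ is generated by projective bundles with fibers of odd complex dimension.

\begin{proposition}
\label{toricProp}The kernel of $\varphi$ in $\Omega$ is spanned by smooth projective toric varieties that are spin. The signature vanishes on this kernel.
\end{proposition}

\begin{proof}
Let $\mathcal{T}\subset\Omega$ be the span of the spin toric varieties of positive dimension. At a fixed point of such a variety the weights are linearly independent. Thus $\mathcal{T}\subset\ker\varphi$ by Lemma \ref{oddLemma}.

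For $j\geq2$, let $X_j=P(\mathcal{O}(1)\oplus\mathcal{O}^{2j-1})$, a bundle over $\CP^3$ of real dimension $4j+4$. Its cohomology is generated by classes $h$ and $y$ with $h^4=0$, $y^{2j-1}(y+h)=0$ and $\int y^{2j-1}h^3=1$. Its total Chern class is $(1+h)^4(1+y+h)(1+y)^{2j-1}$. The Milnor number is therefore
\begin{equation*}
\int_{X_j}\left((y+h)^{2j+2}+(2j-1)y^{2j+2}\right)=\binom{2j+1}{3}-(2j-1)\neq0 .
\end{equation*}
It follows that $\Omega=\Q[\CP^2,\HP^2,X_2,X_3,\dots]$. Let $I$ be the ideal generated by the $X_j$. It is spanned by the manifolds $X_j\times B'$, where $B'$ is a product of complex projective spaces of even complex dimension.

Put $B=\CP^3\times B'$. For $\mathbf{x}=(x_1,\dots,x_{2j})\in H^2(B;\Z)^{2j}$, let $P(\mathbf{x})$ be the projectivization of the sum of the line bundles with Chern classes $x_i$. It is a toric variety, and its Pontryagin numbers are polynomial functions of $\mathbf{x}$. Its first Chern class is $c_1(B)+\sum x_i+2jy$, where $y$ is the hyperplane class. Hence $P(\mathbf{x})$ is spin whenever $\sum x_i\equiv c_1(B)$ modulo $2$. These $\mathbf{x}$ form a coset of a subgroup of finite index, and a polynomial that vanishes on such a coset is zero. Thus every linear functional that vanishes on $\mathcal{T}$ vanishes on all $P(\mathbf{x})$, and in particular on $X_j\times B'$.

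We have shown that $I\subset\mathcal{T}\subset\ker\varphi$. Since $\delta$ and $\varepsilon$ are algebraically independent, $\varphi$ is injective on $\Omega/I$, so the three spaces are equal. Finally, $X_j$ has signature zero, because it fibers over a simply connected base with fiber $\CP^{2j-1}$.
\end{proof}

\subsection{A degeneration of complex tori}

Let $k=2m-1\geq3$. The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ triangulate $\R^k$. The top simplices are the integer translates of the $k!$ unimodular simplices
\begin{equation*}
\sigma_\pi=\{x:1\geq x_{\pi(1)}\geq\dots\geq x_{\pi(k)}\geq0\},\qquad \pi\in S_k .
\end{equation*}
Place this triangulation in $\R^k\times\{1\}\subset\R^{k+1}$, and let $X$ be the toric variety of the infinite fan of cones over its simplices. Then $X$ is a noncompact complex manifold of dimension $k+1$. Its open orbit has coordinates $(z,s)\in(\C^*)^k\times\C^*$. A top simplex with vertices $v_0,\dots,v_k$ gives a chart $\C^{k+1}$ with coordinates $t_0,\dots,t_k$, in which
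\begin{equation}
z=\prod_jt_j^{v_j},\qquad s=\prod_jt_j . \label{chart}
\end{equation}
In particular, $s$ is a holomorphic function on $X$, and the open orbit is $\{s\neq0\}$.

Let $T=T^k$ act on $X$ by rotating $z$. Translation of the triangulation gives a commuting action of $\Z^k$, with $v\cdot(z,s)=(s^vz,s)$. Both actions preserve $s$ and the form
\begin{equation*}
\nu=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}\wedge ds .
\end{equation*}
In each chart $\nu=\pm dt_0\wedge\dots\wedge dt_k$, so $\nu$ is a holomorphic volume form on $X$. The next lemma is part of the analytic form of Mumford's construction \cite{Mum}.

\begin{lemma}
The group $\Z^k$ acts freely and properly on $\{|s|<1\}$, and the quotient $Y=\{|s|\leq\frac12\}/\Z^k$ is a compact manifold with boundary.
\end{lemma}

\begin{proof}
On the dense subset $U=\{0<|s|<1\}$, define
\begin{equation*}
\psi(z,s)=\left(\log|z_1|,\dots,\log|z_k|\right)/\log|s|\in\R^k .
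\end{equation*}
Then $\psi(v\cdot(z,s))=\psi(z,s)+v$. By (\ref{chart}), the barycentric coordinates of $\psi$ with respect to a top simplex are the numbers $\log|t_j|/\log|s|$. On a compact subset of the chart on which $|s|<1$, they are bounded below, and their sum is $1$. Hence $\psi$ is bounded on $O\cap U$ for every relatively compact open subset $O$ of $\{|s|<1\}$. If $v\cdot O$ meets $O$, then it does so at a point of $U$, and this leaves finitely many possibilities for $v$. The action is thus proper. It is free because $\Z^k$ has no torsion.

A point of $U$ lies in the polydisk $\{|t_j|\leq1\}$ of a chart exactly when its image under $\psi$ lies in the corresponding simplex. Let $K$ be the union of the compact sets $\{|t_j|\leq1,\ |s|\leq\frac12\}$ in the charts of the simplices $\sigma_\pi$. By properness, the union of the translates of $K$ is closed. It contains $U\cap\{|s|\leq\frac12\}$, so it equals $\{|s|\leq\frac12\}$. Thus $Y$ is compact. Its boundary is smooth because $s$ is a submersion on $U$.
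\end{proof}

The form $\nu$ and an invariant Hermitian metric give $Y$ an invariant $SU(k+1)$-structure. Thus $Y$ is spin and the action is even. The action on $\partial Y$ is free. Its quotient is the torus
\begin{equation*}
B=\R^k/\Z^k\times\R/2\pi\Z ,
\end{equation*}
with coordinates $x=\psi(z,s)$ and $\theta=\arg s$. The vertical tangent bundle of $\partial Y\rightarrow B$ is equivariantly trivial. Hence the spin structure of $\partial Y$, to which $T$ lifts, is pulled back from one on $B$. Let $f=(f_1,\dots,f_k):B\rightarrow BT=(\CP^\infty)^k$ classify this bundle.

\begin{lemma}
\label{capLemma}The class of $(B,f)$ in $\Omega_{k+1}^{\Sp}(BT)$ is zero.
\end{lemma}

\begin{proof}
The stable splitting of a product gives
\begin{equation*}
\Omega_{k+1}^{\Sp}(BT)\cong\bigoplus_{J\subset\{1,\dots,k\}}\widetilde{\Omega}_{k+1}^{\Sp}\Big(\bigwedge_{j\in J}\CP^\infty\Big),
\end{equation*}
with components induced by the projections.

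Over $\theta=0$ the bundle has the section $z_j=2^{-x_j}$, $s=\frac12$. So $f$ factors, up to homotopy, through $B/\{\theta=0\}$, which is a suspension. The reduced diagonal of a suspension is null-homotopic. Hence the components with $|J|\geq2$ vanish.

The other components are determined by the classes of $(B,f_j)$ in $\Omega_{k+1}^{\Sp}(\CP^\infty)$. The $j$th circle bundle is pulled back from the $2$-torus with coordinates $(x_j,\theta)$, and every spin structure on a product of tori is a product. Thus $(B,f_j)$ is the product of a spin torus of dimension $k-2$ with an element of
\begin{equation*}
\Omega_3^{\Sp}(\CP^\infty)\cong\Omega_3^{\Sp}\oplus\Omega_1^{\Sp^c}=0
\end{equation*}
(see \cite{St}). These components vanish as well.
\end{proof}

By Lemma \ref{capLemma}, the bundle $\partial Y\rightarrow B$ extends over a compact spin manifold with boundary $B$. Give the total space of the extension the pulled back spin structure, and glue it to $Y$ along $\partial Y$. Let $M_m$ be the component of the result that contains $Y$. It is a closed spin manifold with an effective, even action of $T$, and the action is free outside $Y$.

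We now read off the fixed point data. Let $y_1,\dots,y_k$ be the weights of $z_1,\dots,z_k$, and put $y_{\pi(0)}=y_{\pi(k+1)}=0$. In the chart of $\sigma_\pi$ we have $z_{\pi(j)}=t_jt_{j+1}\cdots t_k$, so $t_j$ has weight
\begin{equation}
w_j=y_{\pi(j)}-y_{\pi(j+1)},\qquad 0\leq j\leq k . \label{weights}
\end{equation}
These weights are nonzero, and their only relation is $\sum w_j=0$. The origin is the only fixed point in the chart. Thus $M_m$ has exactly $k!$ fixed points, the action is in general position, and each $e_p$ equals $1$.

To find the signature, choose $\xi$ with $0<y_1(\xi)<\dots<y_k(\xi)$. The signature is the sum over the fixed points of the signs of $\prod_jw_j(\xi)$ (see \cite{AB} or \cite[Proposition 6.1]{PR}). By (\ref{weights}), the number of negative weights is one more than the number $\mathrm{asc}(\pi)$ of ascents of $\pi$. Define the tangent numbers $\mathsf{t}_m$ by $\tan x=\sum_{m\geq1}\mathsf{t}_m\,x^{2m-1}/(2m-1)!$. Euler's classical identity states that
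\begin{equation*}
\sum_{\pi\in S_{2m-1}}(-1)^{\mathrm{asc}(\pi)}=(-1)^{m-1}\mathsf{t}_m .
\end{equation*}
Together with Theorem \ref{EisensteinTheorem}, this proves the following.

\begin{theorem}
\label{MumfordTheorem}For each $m\geq2$, the connected spin manifold $M_m$ has dimension $4m$ and carries an effective, even action of $T^{2m-1}$ with exactly $(2m-1)!$ fixed points. Moreover,
\begin{equation*}
\varphi(M_m)=2G_{2m},\qquad \sign(M_m)=(-1)^m\mathsf{t}_m .
\end{equation*}
\end{theorem}

\section{Applications to spin bordism\label{applications}}

We need two more lemmas. The first is due to Tasaka \cite{Tas}, in the equivalent form with the two cusps interchanged. A proof is included in the Appendix.

\begin{lemma}
\label{spanLemma}Let $N\geq4$ be even. The series $G_N$ and the products $G_aG_{N-a}$, with $a$ even and $4\leq a\leq N/2$, span the space of modular forms of weight $N$ for $\Gamma_0(2)$ with zero constant term.
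\end{lemma}

\begin{lemma}
\label{sumLemma}Let $M'$ and $M''$ be connected spin manifolds of dimension $n\geq k+2$ with effective $T^k$-actions of the same type. Then $M'\sqcup M''$ is spin bordant to a connected manifold with an effective $T^k$-action of that type.
\end{lemma}

\begin{proof}
Each manifold contains a free orbit, with an invariant neighborhood $T^k\times D^{n-k}$. A spin structure on this neighborhood is determined up to isomorphism by the type of the action. We may therefore attach $T^k\times D^{n-k}\times[0,1]$ along the two neighborhoods, compatibly with the actions and the spin structures. The other end of this bordism is connected, because $n-k\geq2$.
\end{proof}

\begin{theorem}
(Rank Theorem)\label{RankTheorem} Let $m\geq2$, let $1\leq k\leq4m$, and let $x\in\Omega_{4m}^{\Sp}$. Some positive multiple of $x$ is represented by a connected spin manifold with an effective $T^k$-action if and only if
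\begin{enumerate}
\item $\Ah(x)=0$, when $k\leq2m-2$;
\item $\varphi(x)\in\Q\,G_{2m}$, when $k=2m-1$;
\item $\varphi(x)=0$, when $k=2m$;
\item $x$ has finite order, when $k>2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove necessity. Condition (1) is the theorem of Atiyah and Hirzebruch \cite{AH}, and (2) is Theorem \ref{EisensteinTheorem}. If a torus acts without fixed points, the localization formula shows that all Pontryagin numbers vanish. This proves (4), since a torus of rank greater than $2m$ has no faithful representation on $\R^{4m}$. It also proves (3) when there are no fixed points. If $k=2m$ and there is a fixed point, then the weights there are independent, and Lemma \ref{oddLemma} applies.

We now prove sufficiency. The zero class is represented by $T^{4m}$, which settles the case that $x$ has finite order. Let $x$ have infinite order, and let $k\leq2m$. It is enough to write $x$, in $\Omega$, as a rational combination of connected spin manifolds with effective $T^k$-actions of one type. Indeed, after clearing denominators and torsion, a positive multiple of $x$ is then an integer combination of these manifolds. Reversing an orientation does not change the type, so Lemma \ref{sumLemma} applies repeatedly.

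Suppose that $\varphi(x)=0$. By Proposition \ref{toricProp}, the class $x$ is a combination of spin toric varieties. Their $T^{2m}$-actions have nonzero type, by Lemma \ref{oddLemma}. After composing each action with an automorphism of $T^{2m}$, we may assume that its type is the last coordinate modulo $2$. This proves (3). Restricting to the first $2m-1$ circles shows in addition that $\ker\varphi$ is spanned, in dimension $4m$, by manifolds with even actions of $T^{2m-1}$.

If $\varphi(x)=cG_{2m}$, then $x-\frac c2[M_m]\in\ker\varphi$ by Theorem \ref{MumfordTheorem}. The action on $M_m$ is even, so (2) follows.

Finally, suppose that $\Ah(x)=0$. Then $\varphi(x)$ has zero constant term. By Lemma \ref{spanLemma}, it is a linear combination of the genera of
\begin{equation*}
M_m\qquad\text{and}\qquad M_j\times M_{m-j},\quad 2\leq j\leq m/2 .
\end{equation*}
The coefficients may be taken to be rational, because all of the series are rational. The product $M_j\times M_{m-j}$ carries an effective, even action of rank $(2j-1)+(2m-2j-1)=2m-2$. Subtracting this combination from $x$ leaves an element of $\ker\varphi$. Restricting all of the actions to subtori of rank $k$ proves (1).
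\end{proof}

\begin{remark}
In dimensions not divisible by $4$ every class has finite order, and in dimension $4$ the $\Ah$-genus detects the bordism class. So Theorem \ref{RankTheorem} completes the solution up to multiples. We do not determine the smallest multiple that is needed.
\end{remark}

In rank $2m-1$ there are also integral consequences.

\begin{corollary}
\label{signatureCor}Let $T^{2m-1}$ act effectively on a connected spin manifold $M$ of dimension $4m\geq8$. Then
\begin{equation*}
\sign(M)=(-1)^{m+1}\,\frac{\mathsf{t}_m}{2}\,\Ah(M,T_{\C}M).
\end{equation*}
In particular, the signature is divisible by $\mathsf{t}_m/2$, and by $\mathsf{t}_m$ if $m$ is odd. If the signature is not zero, then the fixed points are isolated, and their number $\chi(M)$ satisfies
\begin{equation*}
\chi(M)\geq\begin{cases}(2m-1)!/2 & \text{if }m\text{ is even,}\\ (2m-1)! & \text{if }m\text{ is odd.}\end{cases}
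\end{equation*}
For odd $m$, both the divisibility and the bound are sharp.
\end{corollary}

\begin{proof}
By Theorem \ref{EisensteinTheorem} and (\ref{firstTerms}), we have $\varphi(M)=cG_{2m}$ with $c=-\Ah(M,T_{\C}M)$. The number $c$ is an index, so it is an integer. It is even when $4m\equiv4$ modulo $8$, because the twisting bundle is real. The class $[M]-\frac c2[M_m]$ lies in $\ker\varphi$, so it has signature zero by Proposition \ref{toricProp}. This gives the formula.

If the signature is not zero, then $c\neq0$, and the action is in general position. Since $|e_p|\leq1$, the number of fixed points is at least $|\sum e_p|=|c|(2m-1)!/2$. The manifold $M_m$ shows sharpness for odd $m$.
\end{proof}

\section{Examples\label{examples}}

\subsection{Dimensions eight and twelve}

Comparing coefficients gives $G_4=\varepsilon$ and $G_6=-8\delta\varepsilon$. In these two weights every form with zero constant term is a multiple of $G_{2m}$, so conditions (1) and (2) of Theorem \ref{RankTheorem} agree.

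The plane $\HP^2$ has a $T^3$-action with three fixed points and has signature $1$. It attains the bound of Corollary \ref{signatureCor} for $m=2$. The Grassmannian of planes in $\C^4$ has a $T^3$-action with six fixed points and has signature $2$, as does $M_2$.

In dimension $12$, we have $\varphi(K3\times\HP^2)=-16\delta\varepsilon=2G_6$. The evident action on $K3\times\HP^2$ has rank $3$. Nevertheless, a multiple of this manifold is bordant to a connected one with an action of rank $5$. Every connected spin $12$-manifold with an effective action of rank $5$ and nonzero signature has at least $120$ fixed points.

\subsection{Dimension sixteen and beyond}

In weight $8$ we find
\begin{equation*}
G_8=64\delta^2\varepsilon+72\varepsilon^2 .
\end{equation*}
The signature of a class is obtained from its elliptic genus by setting $\delta=\varepsilon=1$. For $G_8$ this gives $136=\mathsf{t}_4/2$, in agreement with the count of ascents in Theorem \ref{MumfordTheorem}. Thus a connected spin $16$-manifold with an effective $T^7$-action has signature divisible by $136$. The manifold $\HP^2\times\HP^2$ has a $T^6$-action and genus $\varepsilon^2$. No nonzero multiple of it is bordant to a connected spin manifold with an effective $T^7$-action.

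In dimension $24$, an effective $T^{11}$-action forces the signature to be divisible by $\mathsf{t}_6/2=2^8\cdot691$. On the other hand, for every $j\geq0$, a multiple of $(K3)^j\times\HP^2$ is bordant to a connected spin manifold with an effective action of rank $2j+2$.

\section{Appendix}

\subsection{Proof of Lemma \protect\ref{spanLemma}}

\begin{proof}
We use Rankin's method and the Eichler-Shimura isomorphism, as is usual for statements of this kind (compare \cite{IK}). Let $\Gamma=\Gamma_0(2)$. By (\ref{latticeSum}), the series $G_a$ is a nonzero multiple of $\sum(c\tau+d)^{-a}$, summed over odd $c$ and all $d$. The involution $\tau\mapsto-1/(2\tau)$ normalizes $\Gamma$ and interchanges its two cusps. It takes $G_a$ to a nonzero multiple of
\begin{equation*}
E_a=\sum_{\Gamma_\infty\backslash\Gamma}(c\tau+d)^{-a}=1+\kappa_a\sum_{n\geq1}\rho_a(n)q^n,\qquad \rho_a(n)=\sum_{d|n}(-1)^dd^{a-1},
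\end{equation*}
where $\kappa_a$ is real and nonzero. The series $E_a$ vanishes at the cusp $0$. It therefore suffices to show that the cusp forms $E_aE_b-E_N$, with $a+b=N$ and $4\leq a\leq b$, span the space $S$ of cusp forms of weight $N$. For $N<8$ we have $S=0$, so let $N\geq8$. Suppose that $f=\sum\alpha(n)q^n\in S$ is orthogonal to all of these forms. Since $f$ is orthogonal to $E_N$, it is orthogonal to each $E_aE_b$. We will show that $f=0$.

For $g=\sum\beta(n)q^n\in S$, put $\mathcal{L}(g,w)=\sum(-1)^n\beta(n)n^{-w}$. This function is entire, as is
\begin{equation*}
I(g,w)=\int_0^\infty g(\tfrac12+it)\,t^{w-1}dt=(2\pi)^{-w}\Gamma(w)\mathcal{L}(g,w).
\end{equation*}
Let $T_r$ be the Hecke operators on $S$. The $n$th coefficient of $T_rf$ is $\sum d^{N-1}\alpha(rn/d^2)$, summed over the odd divisors $d$ of $(r,n)$. By Hecke's bound, $\Vert T_r\Vert=O(r^{N/2})$. Hence
\begin{equation*}
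\Theta_s=\sum_{r\geq1}r^{1-N-s}T_r
\end{equation*}
converges absolutely for $\operatorname{Re}s>-2$, and its Euler product shows that $\Theta_0$ is invertible. Let $\zeta_2(w)=\sum_{d\text{ odd}}d^{-w}$. For large $\operatorname{Re}s$, the substitution $r=dr'$, $n=dn'$ gives
\begin{equation*}
\mathcal{L}(\Theta_sf,b+s)=\zeta_2(b+2s)\sum_{n\geq1}\alpha(n)\rho_a(n)n^{1-N-s}.
\end{equation*}
The series $E_{b,s}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(c\tau+d)^{-b}(\operatorname{Im}\gamma\tau)^s$ converges absolutely for $\operatorname{Re}s>-1$. Unfolding the Petersson product, we obtain
\begin{equation*}
\zeta_2(b+2s)\,\langle f,E_aE_{b,\bar s}\rangle=\kappa_a(4\pi)^{1-N-s}\,\Gamma(N-1+s)\,\mathcal{L}(\Theta_sf,b+s)
\end{equation*}
for large $\operatorname{Re}s$. Both sides are holomorphic for $\operatorname{Re}s>-1$, so we may set $s=0$. With $g=\Theta_0f$, we conclude that $I(g,b)=0$ for all even $b$ with $N/2\leq b\leq N-4$.

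The element $\gamma=\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)$ of $\Gamma$ sends $\frac12+it$ to $\frac12+\frac{i}{4t}$. Hence
\begin{equation}
I(g,w)=i^N2^{N-2w}I(g,N-w), \label{functionalEq}
\end{equation}
and so $I(g,w)=0$ for all even $w$ with $4\leq w\leq N-4$. Next, the form $g(\tau)\tau^{N-2}d\tau$ is invariant under $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which fixes $0$ and sends $\infty$ to $\frac12$. Its integral from $\frac12$ to $\infty$ is therefore zero. That is,
\begin{equation*}
\sum_{j=0}^{N-2}\binom{N-2}{j}2^{j+2-N}i^j\,I(g,j+1)=0 .
\end{equation*}
By (\ref{functionalEq}), the $j$th term is $(-1)^{j+1}$ times the term with index $N-2-j$. The terms with even $j$ thus cancel. Among the terms with odd $j$, only those with $j=1$ and $j=N-3$ remain, and they are equal. It follows that $I(g,w)=0$ for all even $w$ with $2\leq w\leq N-2$.

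Write $g=g_1+ig_2$, where $g_1,g_2\in S$ have real coefficients. The numbers $I(g_l,w)$ are real for real $w$, so they vanish for the same even values of $w$. Consider the cocycle
\begin{equation*}
\gamma'\mapsto\operatorname{Re}\int_\infty^{\gamma'\infty}g_l(\tau)(X\tau+Y)^{N-2}d\tau
\end{equation*}
with values in the real polynomials in $X$ and $Y$. It is zero on the translation $\tau\mapsto\tau+1$. Its value on $\gamma$ involves only the numbers $I(g_l,w)$ with $w$ even and $2\leq w\leq N-2$, so that value is zero too. These two elements generate $\Gamma/\{\pm1\}$, and hence the cocycle vanishes. The Eichler-Shimura isomorphism \cite[Theorem 8.4]{Sh} says that a cusp form is determined by the cohomology class of this real cocycle. Thus $g_1=g_2=0$, and $f=\Theta_0^{-1}g=0$.
\end{proof}

\end{document}
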